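\documentclass[11pt]{article}
\usepackage[round]{natbib}
\usepackage{amssymb,amsmath,amsthm,fullpage}
\usepackage{algorithm,algpseudocode}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\algnewcommand\INPUT{\item[\textbf{INPUT:}]}
\algnewcommand\OUTPUT{\item[\textbf{OUTPUT:}]}

\newcommand{\p}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\T}{\mathcal T}
\newcommand{\op}{\mathrm{op}}
\newcommand{\F}{\mathrm{F}}
\newcommand{\cut}{\infty\to1}
\newcommand{\one}{\mathbf 1}
\newcommand{\hth}{\widehat\theta}
\newcommand{\hs}{\widehat s}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Cov}{Cov}

\newtheorem{assumption}{Assumption}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}

\title{Optimal Estimation and Testing of Quadratic Functionals\\ with Heavy Tails and Contamination}
\author{Claude}
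\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We ask whether a quadratic functional of an unknown distribution, such as the squared norm of a high-dimensional mean, can be estimated and tested at high confidence as accurately under a finite variance as under Gaussianity. We show that it can. The estimator forms an array of bias-corrected quadratic forms and trims it with a CUSUM-type homogeneity statistic. It runs in polynomial time and, for every square-integrable kernel of order two, satisfies the deviation bound of a Gaussian quadratic form. For a mean in $\mathbb R^p$ with covariance at most the identity, it detects $\|\mu\|^2\gtrsim(\sqrt{p\ell}+\ell)/n$, where $\ell$ is $\log(1/\delta)$ plus the number of corrupted observations and $\delta$ is the error probability. Median-of-means $U$-statistics and sub-Gaussian mean estimators give $\sqrt p\,\ell/n$ and $(p+\ell)/n$. We prove a matching lower bound for every covariance matrix, confidence level and number of corruptions. We also construct tests and confidence intervals that need no knowledge of the covariance, and a change-point test that attains the Gaussian dense detection rate with only two moments.
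\end{abstract}

\section{Introduction}

Many procedures in high-dimensional statistics rest on estimating a squared distance. Examples include two-sample tests for means \citep{ChenQin}, kernel tests \citep{Gretton}, the explained variance in regression \citep{VG} and change-point tests \citep{LGS,Zhao}. In each case the target is a quadratic functional $\theta=\E h(Z,Z')$ of two independent observations. It can often be estimated with far fewer samples than the underlying parameter. Such estimates are routinely scanned over many hypotheses, so their dependence on the error probability $\delta$ matters.

For Gaussian data this dependence is classical. Given $n$ observations from $N(\mu,\Sigma)$ and $\ell=\log(1/\delta)\le n$, the unbiased estimator of $\|\mu\|^2$ has, with probability $1-\delta$, an error of order
\begin{align}\label{eq:rate}
r=\sqrt{\frac{\mu^\top\Sigma\mu\,\ell}{n}}+r_0,\qquad\text{where}\qquad
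r_0=\frac{\|\Sigma\|_\F\sqrt\ell+\|\Sigma\|_\op\,\ell}{n}.
\end{align}
The dimension enters through the Frobenius norm, which is multiplied by $\sqrt\ell$ only. The same estimator has no such guarantee under heavy tails. Even for bounded kernels, its deviation inequality has two additional terms \citep{GLZ}.

For \emph{linear} functionals, the cost of heavy tails is well understood. Gaussian deviation bounds are attainable under a finite variance in one dimension, see for example \citet{Catoni}. In high dimensions, the geometric median-of-means of \citet{Minsker} has squared error $\tr(\Sigma)\ell/n$. \citet{LM} improved this to the Gaussian rate $\{\tr(\Sigma)+\|\Sigma\|_\op\ell\}/n$, and \citet{Hopkins} did so in polynomial time.

For \emph{quadratic} functionals we know of two general approaches. The first is the median-of-means $U$-statistic of \citet{JL}, whose analysis gives $\|\Sigma\|_\F\,\ell/n$ in place of $r_0$. The second is to take the norm of a sub-Gaussian mean estimator, or to use the related kernel estimator of \citet{MONK}. Near $\mu=0$ this gives $\{\tr(\Sigma)+\|\Sigma\|_\op\ell\}/n$. Both can miss \eqref{eq:rate} by a polynomial factor. If $\Sigma=I_p$ and $\ell=\sqrt p$, they give $p/n$, whereas $r_0\asymp p^{3/4}/n$.

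The same gap appears in testing. \citet{BF} construct tests for high-dimensional means with unknown covariance from Gaussian or bounded data, and raise the question of comparable guarantees under weak moment assumptions. For dense changes in mean, with independent coordinates having at least four moments, \citet{LCWY} obtain the rate $\sqrt p\log\log n$, while the Gaussian rate is $\sqrt{p\log\log n}+\log\log n$ \citep{LGS}. Sharp results are available in special models, namely for discrete distributions at high confidence \citep{DGPP} and, up to logarithms, for contaminated Gaussian means \citep{CHLLN}. We are not aware of a procedure that attains \eqref{eq:rate} under a finite variance alone.

We construct such a procedure, which bears some resemblance to the QF-CUSUM test of \citet{Zhao}. To test the stability of a regression, they maximize a bias-corrected quadratic form over splits of the sample, and calibrate it with user-generated random multipliers. We use a statistic of this kind for a different purpose, which is to certify that part of the sample is homogeneous enough to be averaged. This leads to three contributions. First, we obtain a polynomial-time estimator with the Gaussian deviation bound for every square-integrable kernel of order two. It tolerates adversarial contamination, and its analysis covers infinite variance and, for means, temporal dependence. Second, we show that $r_0$ is the minimax detection boundary for every $\Sigma$, once $\ell$ also counts the corrupted observations. Third, we attain this boundary without knowing $\Sigma$, and use it to remove the extra $\sqrt{\log\log n}$ factor in heavy-tailed change-point testing.

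Section~\ref{sec:main} presents the estimator, its guarantees and the lower bound. Section~\ref{sec:adaptive} treats unknown covariance, Section~\ref{sec:cp} treats change-points, and Section~\ref{sec:conclusion} discusses limitations. All proofs are in the Appendix.

\section{A Trimmed QF-CUSUM Estimator}\label{sec:main}

Let $Z_1,\ldots,Z_n$ take values in a standard Borel space and let $h$ be a real, symmetric, measurable kernel. An adversary inspects the sample and replaces at most $q$ observations by arbitrary points, where $q=0$ is allowed. We observe the result. Given $\delta\in(0,1/4]$, from now on we write
\begin{align}\label{eq:parameters}
\ell=\lceil q+\log(1/\delta)\rceil,\qquad m=a^2\ell,\qquad k=2a\ell,\qquad b=\lfloor n/(4m)\rfloor,
\end{align}
and define $r$ and $r_0$ by \eqref{eq:rate} with this $\ell$. Here $a\ge1024$ is a fixed even integer, so that $k\le m/512$. We take $a=1024$ except in Theorem~\ref{thm:ci}. All upper bounds assume $n\ge4m$. Unless stated otherwise, $C$ denotes a constant that depends only on $a$ and may change between occurrences.

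\subsection{An array of bias-corrected quadratic forms}

Divide the first $4mb$ observations into consecutive blocks of length $b$ and keep every second block. The gaps are needed only for dependent data. Call the retained blocks $A_1,\ldots,A_m,B_1,\ldots,B_m$.

Consider first the target $\theta=\|\mu\|^2$, and let $Y_i$ and $Y_j'$ be the sample means over $A_i$ and $B_j$. The plug-in value $\|Y_i\|^2$ has bias $\tr(\Sigma)/b$. \citet{Zhao} correct a plug-in quadratic form by correlating the pilot estimate with residuals. If the residuals come from another block and receive weight one, the corrected form
$$\|Y_i\|^2+\langle Y_i,Y_j'-Y_i\rangle=\langle Y_i,Y_j'\rangle$$
is exactly unbiased. For a general kernel, the corresponding $m\times m$ array is
\begin{align}\label{eq:array}
H_{ij}=\frac1{b^2}\sum_{s\in A_i}\sum_{t\in B_j}h(Z_s,Z_t).
\end{align}
\citet{JL} take the median of entries of this type. Averaging them is more accurate, but one atypical block can ruin the average.

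\medskip
\noindent\textbf{A CUSUM viewpoint}: For weights $u,v\in\mathbb R^m$, we have
$$u^\top Hv=\Big\langle\sum_iu_iY_i,\ \sum_jv_jY_j'\Big\rangle .$$
If $u=v$ contrasts the first few blocks with the rest, this is a cross-fitted QF-CUSUM statistic for a change in mean. Atypical blocks resemble a change, except that they need not be contiguous. We therefore maximize over all unit vectors $u$ and $v$, which gives the operator norm of the centered array. When this norm is small, the average of the array is accurate. When it is large, the maximizing weights point to the blocks responsible.

\subsection{Trimmed QF-CUSUM}

Algorithm~\ref{alg:main} implements this idea. We write $H_{IJ}$ for the submatrix with rows $I$ and columns $J$, and $\one$ for a vector of ones. Ties are broken by a fixed measurable rule. The cost is at most $n^2$ kernel evaluations and $24k$ singular value decompositions. No moment of the distribution is used as an input.

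\begin{algorithm}[ht]
\begin{algorithmic}
\INPUT The array $H$ in \eqref{eq:array} and the integer $k$ in \eqref{eq:parameters}.
\State Set $I=J=\{1,\ldots,m\}$ and give each row and each column a score of zero.
\For{$24k$ iterations}
\State Let $\bar h$ be the average entry of $H_{IJ}$ and let $M=H_{IJ}-\bar h\one\one^\top$.
\State Compute $s=\|M\|_\op$ and unit vectors $u,v$ with $Mv=su$ and $M^\top u=sv$. Record $(\bar h,s)$.
\State Add $u_i^2$ to the score of each row $i\in I$, and $v_j^2$ to the score of each column $j\in J$.
\State Remove from $I$ and $J$ every index whose score is at least one.
\EndFor
\OUTPUT The recorded pair $(\hth,\hs)$ with the smallest value of $s$.
\end{algorithmic}
\caption{Trimmed QF-CUSUM.}\label{alg:main}
\end{algorithm}

The guarantee for the algorithm itself is deterministic.

\begin{lemma}\label{lem:filter}
Let $\theta\in\mathbb R$ and $\rho\ge0$. Suppose that deleting at most $4k$ rows and columns in total from $H-\theta\one\one^\top$ leaves a matrix with operator norm at most $\rho$. Then $|\hth-\theta|\le6\rho/m$ and $\hs\le8\rho$.
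\end{lemma}

The probabilistic task is to show that such a submatrix exists with probability $1-\delta$, although the entries of $H$ are dependent and heavy-tailed. We show that it does, with $\rho$ of the order one would expect for Gaussian data.

\medskip
\noindent\textbf{Remark 1.} Several ingredients come from elsewhere. Trimming a centered matrix along its top eigenvector was used by \citet{Acharya} to estimate the edge density of a corrupted Erd\H os--R\'enyi graph. Lemma~\ref{lem:filter} is a deterministic, rectangular form of their argument. Finding a well-behaved subset of block means is the approach of \citet{DKP} to mean estimation. Our bound on the expected $\ell_\infty\to\ell_1$ norm uses symmetrization and contraction in the manner of \citet{RV}. The passage from that norm to the operator norm of a large submatrix follows \citet{LLV}.

\subsection{Heavy-tailed observations}

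We work under one of two assumptions. The first concerns a general kernel.

\begin{assumption}\label{ass:kernel}
The uncorrupted observations are i.i.d., and $\E|h(Z_1,Z_2)|^\gamma<\infty$ for some $\gamma\in(1,2]$.
\end{assumption}

Put $\theta=\E h(Z_1,Z_2)$ and define the Hoeffding components
$$h_1(z)=\E h(z,Z_2)-\theta,\qquad h_2(z,z')=h(z,z')-h_1(z)-h_1(z')-\theta .$$
Let $\|\cdot\|_\gamma$ be the $L^\gamma$ norm under the sampling law, let $\gamma'=\gamma/(\gamma-1)$, and set
$$\|h_2\|_{\op,\gamma}=\sup\big\{\E[h_2(Z_1,Z_2)f(Z_1)g(Z_2)]:\ \|f\|_{\gamma'}\le1,\ \|g\|_{\gamma'}\le1\big\}.$$
This is at most $\|h_2\|_\gamma$, and is typically much smaller in high dimensions. For $h(z,z')=\langle z,z'\rangle$ and $\gamma=2$, we have $\|h_1\|_2^2=\mu^\top\Sigma\mu$, $\|h_2\|_2=\|\Sigma\|_\F$ and $\|h_2\|_{\op,2}=\|\Sigma\|_\op$.

The second assumption concerns this inner product kernel, and allows temporal dependence.

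\begin{assumption}\label{ass:mean}
The uncorrupted observations are square-integrable elements of a separable Hilbert space, and $h(z,z')=\langle z,z'\rangle$.\\
{\bf a.} (Mean) $\E Z_t=\mu$ for all $t$.\\
{\bf b.} (Covariance) $\Cov(\sum_{t\in\mathcal I}Z_t)\preceq|\mathcal I|\,\Sigma$ for every interval $\mathcal I$, where $\|\Sigma\|_\F<\infty$.\\
{\bf c.} (Mixing) For all $t$ and $l$, the joint law of $(Z_s)_{s\le t}$ and $(Z_s)_{s\ge t+l}$ is within total variation distance $\beta(l)$ of the product of their laws.
\end{assumption}

For independent data, $\beta(l)=0$ for $l\ge1$ and $\Sigma$ is any common bound on the covariances. For dependent data, $\Sigma$ plays the role of a long-run covariance. The coordinates may depend on each other arbitrarily.

\subsection{Theoretical guarantees}

Our main result is the following.

\begin{theorem}\label{thm:kernel}
Suppose Assumption~\ref{ass:kernel} holds and let $\nu=1-1/\gamma$. With probability at least $1-\delta$,
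$$|\hth-\theta|\le C\left\{\|h_1\|_\gamma\Big(\frac{\ell}{n}\Big)^{\nu}+\|h_2\|_\gamma\Big(\frac{\ell}{n^2}\Big)^{\nu}+\|h_2\|_{\op,\gamma}\Big(\frac{\ell^2}{n^2}\Big)^{\nu}\right\}.$$
In particular, if the kernel has a finite variance, then with the same probability
\begin{align}\label{eq:main}
|\hth-\theta|\le C\left\{\|h_1\|_2\sqrt{\frac\ell n}+\frac{\|h_2\|_2\sqrt\ell+\|h_2\|_{\op,2}\,\ell}{n}\right\}.
\end{align}
\end{theorem}

For a degenerate kernel, \citet{JL} obtain $\|h_2\|_\gamma(\ell^2/n^2)^\nu$. Theorem~\ref{thm:kernel} reduces the coefficient of $\|h_2\|_\gamma$ by the factor $\ell^\nu$, and leaves the old coefficient only on the weaker norm. It does for quadratic functionals what \citet{LM} did for the mean. The estimator does not need to know $\gamma$ or whether the kernel is degenerate.

\begin{theorem}\label{thm:mean}
Suppose Assumption~\ref{ass:mean} holds. With probability at least $1-\delta-2m\beta(b)$,
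$$\big|\hth-\|\mu\|^2\big|+\hs/m\le Cr .$$
\end{theorem}

We give two examples. For a discrete distribution $P$, the kernel $h(z,z')=1\{z=z'\}$ estimates the collision probability $\|P\|_2^2$ with an error of order
$$\sqrt{(\|P\|_3^3-\|P\|_2^4)\,\ell/n}+(\|P\|_2\sqrt\ell+\|P\|_\infty\ell)/n .$$
In regression with i.i.d.\ pairs $(x_t,y_t)$, let $\Sigma_x=\E xx^\top$ be a known invertible $p\times p$ matrix and let $\beta^*$ be the population least squares coefficient. Let $\widetilde\beta$ be a fixed pilot with $\E\{(y-x^\top\widetilde\beta)^2xx^\top\}\preceq v\Sigma_x$. The vectors
$$Z_t=\Sigma_x^{1/2}\widetilde\beta+\Sigma_x^{-1/2}x_t(y_t-x_t^\top\widetilde\beta)$$
have mean $\Sigma_x^{1/2}\beta^*$ and covariance at most $vI_p$. Hence the explained variance $\theta=\beta^{*\top}\Sigma_x\beta^*$ is estimated with an error of order $\sqrt{v\theta\ell/n}+v(\sqrt{p\ell}+\ell)/n$. \citet[Theorem 2.1]{VG} obtain the rate $\sqrt{p\ell}/n$ for Gaussian design and noise, with $p\ge n$ and $\ell\le n^{1/3}$.

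\medskip
\noindent\textbf{Remark 2.} The loss incurred by the median is not an artifact of its analysis. Let $Z_t\in\mathbb R^p$ have independent coordinates, equal to $\pi^{-1/2}$ with probability $\pi=1/(4b\sqrt p)$ and to zero otherwise. Its covariance is at most $I_p$, and $\p(H_{ij}\ne0)\le pb^2\pi^2=1/16$. By Markov's inequality, the median entry of $H$ is zero with probability at least $7/8$. However, $\|\mu\|^2=\sqrt p/(4b)\ge\sqrt p\,\ell/n$.

\subsection{Lower bound of the detection boundary}

For independent data, Theorem~\ref{thm:mean} and the bound $r\le\|\mu\|\sqrt{r_0}+r_0$ show that thresholding $\hth$ distinguishes $\mu=0$ from $\|\mu\|^2>Cr_0$, with both error probabilities at most $\delta$. No test does better by more than a constant factor.

\begin{theorem}\label{thm:lower}
Let $\Sigma\ne0$ be any $p\times p$ covariance matrix, let $0\le q\le n$ and let $\delta\le1/4$. Consider i.i.d.\ observations with covariance at most $\Sigma$, of which up to $q$ are corrupted. No test of
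$$H_0:\mu=0\qquad\text{against}\qquad H_a:\|\mu\|^2\ge r_0/32$$
has both error probabilities at most $\delta$ uniformly over this model. This remains true if the null distribution is required to be symmetric. When $q=0$, it remains true for $N(\mu,\Sigma)$ data.
\end{theorem}

Thus, without contamination, heavy tails do not change the order of the detection boundary. With contamination, the two theorems determine the sample complexity of robust mean testing under bounded covariance. Take $\Sigma=I_p$, $q=\lfloor\epsilon n\rfloor$ and the alternative $\|\mu\|\ge\alpha$, where $C\sqrt\epsilon\le\alpha\le1$. The necessary and sufficient sample size is
$$n\asymp\frac{\sqrt{p\log(1/\delta)}+\log(1/\delta)}{\alpha^2}+\frac{p\,\epsilon}{\alpha^4}.$$
For Gaussian data and constant $\delta$, the last term is $p\epsilon^2/\alpha^4$ up to logarithmic factors \citep{CHLLN}.

\section{Adaptive testing procedures}\label{sec:adaptive}

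The estimator does not depend on $\Sigma$, but the threshold used above does. We now replace that threshold by a multiple of $\hs/m$. Throughout this section, $h$ is the inner product.

\subsection{Calibration by random multipliers}

\citet{Zhao} use random multipliers to avoid estimating a long-run variance. We use them to avoid estimating $\|\Sigma\|_\F$ and $\|\Sigma\|_\op$. Define the self-normalized statistic
$$\T(H)=m\,\hth/\hs,$$
where $0/0=0$ and $x/0=\pm\infty$ according to the sign of $x\neq0$. Let $\xi=(\xi_1,\ldots,\xi_m)$ be independent uniform signs, generated by the user. Let $c_\delta$ be the $(1-\delta)$-quantile of $\T(\diag(\xi)H)$ given the data.

\begin{theorem}\label{thm:sign}
For every data set, $c_\delta\le4$. Moreover, suppose that the uncorrupted observations are independent.\\
{\bf a.} If each $Z_t$ is symmetric about zero, then $\p\{\T(H)>4\}\le\delta$. If also $q=0$, then $\p\{\T(H)>c_\delta\}\le\delta$. No moments are required.\\
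{\bf b.} If Assumption~\ref{ass:mean} holds and $\|\mu\|^2>Cr_0$, then $\p\{\T(H)>4\}\ge1-\delta$.
\end{theorem}

Symmetry holds automatically in the two-sample problem. Given independent samples $X_t\sim P$ and $X_t'\sim Q$ and a square-integrable feature map $\phi$, take $Z_t=\phi(X_t)-\phi(X_t')$. The resulting test of $P=Q$ uses only kernel evaluations. It detects a squared maximum mean discrepancy of order $r_0$, even when the kernel is unbounded.

\subsection{Estimating the noise level}

Without symmetry or a known variance bound, nontrivial inference on a mean needs some further condition \citep{BS}. A bound on the kurtosis suffices.

\begin{assumption}\label{ass:kurtosis}
The uncorrupted observations are i.i.d.\ and square-integrable, with mean $\mu$ and covariance $\Sigma$. For a known $\kappa\ge3$ and all $v$, we have $\E\langle v,Z_1-\mu\rangle^4\le\kappa(v^\top\Sigma v)^2$.
\end{assumption}

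\begin{theorem}\label{thm:ci}
Suppose Assumption~\ref{ass:kurtosis} holds. There are constants $a$, $K$ and $K'$, depending only on $\kappa$, such that with probability at least $1-2\delta$,
$$\big|\hth-\|\mu\|^2\big|\le K\hs/m\le K'r .$$
\end{theorem}

Hence $\hth\pm K\hs/m$ is a confidence interval for $\|\mu\|^2$ whose length has the Gaussian order. It also yields a test of the hypothesis $\|\mu\|\le\tau$ studied by \citet{BF}: reject when $\hth-K\hs/m>\tau^2$. This test has level $2\delta$. On the event of Theorem~\ref{thm:ci}, it rejects whenever $\|\mu\|^2-\tau^2>2K'r$. For $\|\mu\|\ge\tau$ we have $\|\mu\|^2-\tau^2\ge\|\mu\|(\|\mu\|-\tau)$, so the power is at least $1-2\delta$ once
$$\|\mu\|-\tau>C_\kappa\left\{\sqrt{\|\Sigma\|_\op\ell/n}+\min\big(\sqrt{r_0},\,r_0/\tau\big)\right\}.$$
This answers their question affirmatively under four moments.

\section{Change-point testing}\label{sec:cp}

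Let $X_t=\mu_t+e_t$ for $t=1,\ldots,n$, where the errors $e_t\in\mathbb R^p$ are i.i.d.\ with mean zero and unknown covariance $\Sigma$. There is no contamination in this section. Under $H_0$ the mean is constant. Under $H_a$,
$$\mu_1=\cdots=\mu_\eta\ne\mu_{\eta+1}=\cdots=\mu_n .$$
Put $Z_t=X_t-X_{n+1-t}$ for $t\le n/2$. For each $j\ge1$ with $2^j\le n/2$, compute $\T$ from $Z_1,\ldots,Z_{2^j}$ with error probability $\delta_j=\delta/(2j^2)$. Skip any $j$ for which $2^j<4a^2\lceil\log(1/\delta_j)\rceil$. We reject $H_0$ if one of these statistics exceeds $4$.

\begin{theorem}\label{thm:cp}
The test has level $\delta$. Let $\Delta=\min(\eta,n-\eta)$ and $L=\log\log(8n)+\log(1/\delta)$. Under $H_a$, the test rejects with probability at least $1-\delta$ provided that
$$\Delta\ge C\log(1/\delta)\qquad\text{and}\qquad\Delta\,\|\mu_1-\mu_n\|^2>C\big(\|\Sigma\|_\F\sqrt L+\|\Sigma\|_\op L\big).$$
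\end{theorem}

For fixed $\delta$, this is the rate that \citet{LGS} show to be minimax for dense changes in Gaussian noise. The first condition then excludes only a bounded number of locations at each end. When $\Sigma=I_p$, the rate $\sqrt p\log\log n$ of \citet{LCWY} becomes $\sqrt{p\log\log n}+\log\log n$, with two moments and without independence across coordinates. Suppose instead that the errors are independent but not identically distributed, with covariances bounded by a known $\Sigma$. The same conclusion then follows from Theorem~\ref{thm:mean}, by comparing $\hth$ with a multiple of $r_0$ at each scale.

\section{Conclusion}\label{sec:conclusion}

A finite variance is enough to estimate a quadratic functional with Gaussian accuracy at high confidence. The resulting detection boundary is optimal jointly in the covariance, the confidence level and the number of corruptions. It is attained in polynomial time, and under symmetry or bounded kurtosis it is attained without knowing the covariance.

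These results concern rates. The constants in \eqref{eq:parameters} were chosen for short proofs and are too large for direct use, and we report no numerical study. We prove optimality only for $\gamma=2$. We also do not treat kernels of order three or more, for which the corresponding Gaussian chaos bound is a natural next question.

\clearpage
\appendix
\section*{\LARGE Appendix}

For a real matrix $G$, let $\|G\|_{\cut}$ be the maximum of $u^\top Gv$ over vectors $u,v$ with entries in $[-1,1]$. The maximum is attained at sign vectors. Neither this norm nor $\|G\|_\op$ increases when rows or columns are deleted. We write $H^\circ$ for the array \eqref{eq:array} computed from the uncorrupted sample, and $\varepsilon_i$ for independent uniform signs. The arrays $H$ and $H^\circ$ agree outside at most $q\le k$ rows and columns in total.

We use three standard results. The first two can be found in \citet{BLM}, and the third in \citet{Tropp}.

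\medskip
\noindent{\bf F1.} (Symmetrization and contraction) If the processes $(W_{f,i})_f$, $i=1,\ldots,m$, are independent, countably indexed and have integrable envelopes, then
$$\E\sup_f\sum_i|W_{f,i}|\le\sup_f\sum_i\E|W_{f,i}|+2\,\E\sup_f\sum_i\varepsilon_iW_{f,i}.$$

\noindent{\bf F2.} (Bounded differences) Let $D$ be a function of $2m$ independent variables that changes by at most one when any single variable is changed. For $x\ge0$, each of $\p(D-\E D\ge x)$ and $\p(D-\E D\le-x)$ is at most $e^{-x^2/m}$.

\medskip
\noindent{\bf F3.} (Grothendieck factorization) Every real matrix can be written as $G=D_1RD_2$, where $D_1,D_2$ are nonnegative diagonal matrices with $\tr D_1^2=\tr D_2^2=1$, and $\|R\|_\op\le2\|G\|_{\cut}$.

\section{Main results in Section~\ref{sec:main}}

\subsection{The trimming algorithm}

\begin{proof}[Proof of Lemma~\ref{lem:filter}]
Call the deleted rows and columns in the hypothesis \emph{bad}, and the others \emph{good}.

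\medskip
\noindent{\bf Step 1.} Each iteration adds $2$ to the total score, and an index is removed only when its score reaches one. So at most $48k$ indices are ever removed. Fix an iteration, and let $I_0\subseteq I$ and $J_0\subseteq J$ be the good indices that remain. Then $|I_0|,|J_0|\ge m-52k\ge m/2$.

The entries of $M$ sum to zero. Writing $\one_S$ for the indicator vector of a set $S$, we get
$$|\one_{I_0}^\top M\one_{J_0}|=|\one_{I\setminus I_0}^\top M\one_J+\one_{I_0}^\top M\one_{J\setminus J_0}|\le s\sqrt m\Big(\sqrt{|I\setminus I_0|}+\sqrt{|J\setminus J_0|}\Big)\le s\sqrt{8km}.$$
We also have
\begin{align}\label{eq:decomp}
M_{I_0J_0}=(H_{I_0J_0}-\theta\one\one^\top)+(\theta-\bar h)\one\one^\top,
\end{align}
where the first term has operator norm at most $\rho$. Sum the entries of \eqref{eq:decomp} and divide by $\sqrt{|I_0||J_0|}\ge m/2$. Since $k\le m/512$, this gives
\begin{align}\label{eq:mean error}
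|\theta-\bar h|\sqrt{|I_0||J_0|}\le\rho+s\sqrt{32k/m}\le\rho+s/4 .
\end{align}
The left side is the operator norm of the last term in \eqref{eq:decomp}. Therefore
\begin{align}\label{eq:good norm}
\|M_{I_0J_0}\|_\op\le2\rho+s/4 .
\end{align}

\noindent{\bf Step 2.} Let $\widetilde u$ and $\widetilde v$ be obtained from $u$ and $v$ by setting the good coordinates to zero. Then $w=\|\widetilde u\|^2+\|\widetilde v\|^2$ is the score added to bad indices in this iteration. Using $Mv=su$ and $M^\top u=sv$,
$$\|M_{I_0J_0}\|_\op\ge(u-\widetilde u)^\top M(v-\widetilde v)=s-sw+\widetilde u^\top M\widetilde v\ge s(1-3w/2).$$
If $s>8\rho$, the right side of \eqref{eq:good norm} is less than $s/2$, and hence $w>1/3$.

\medskip
\noindent{\bf Step 3.} A score is below one before each increment, and an increment is at most one. So the total score of the bad indices never exceeds $8k$. If $s>8\rho$ held in all $24k$ iterations, Step 2 would make this total larger than $8k$. Thus $\hs\le8\rho$. Applying \eqref{eq:mean error} to the selected iteration gives $|\hth-\theta|\le(2/m)(\rho+2\rho)=6\rho/m$.
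\end{proof}

\subsection{Existence of a homogeneous submatrix}

In this subsection, $U_1,\ldots,U_m,V_1,\ldots,V_m$ are independent elements of standard Borel spaces, not necessarily identically distributed. Each entry $N_{ij}$ of the array $N$ is a function of $(U_i,V_j)$. We suppose that for all $i,j$ and all measurable $f,g$ with values in $[-1,1]$,
\begin{align}\label{eq:conditions}
\|N_{ij}\|_\gamma\le F\qquad\text{and}\qquad\E[N_{ij}f(U_i)g(V_j)]\le\Lambda .
\end{align}
Recall that $\nu=1-1/\gamma$, and put
\begin{align}\label{eq:omega}
\omega=\Lambda+4m^{-\nu}F .
\end{align}

\begin{lemma}\label{lem:cut}
Under \eqref{eq:conditions}, $\E\|N\|_{\cut}\le m^2\omega$.
\end{lemma}

\begin{proof}
{\bf Step 1.} Since $\gamma\le2$, for every $i$,
\begin{align}\label{eq:rademacher}
\E\Big|\sum_j\varepsilon_jN_{ij}\Big|\le\E\Big(\sum_jN_{ij}^2\Big)^{1/2}\le\E\Big(\sum_j|N_{ij}|^\gamma\Big)^{1/\gamma}\le m^{1/\gamma}F .
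\end{align}
The same holds with rows and columns exchanged.

\medskip
\noindent{\bf Step 2.} We have $\|N\|_{\cut}=\max_u\sum_j|\sum_iu_iN_{ij}|$, where $u\in\{-1,1\}^m$. Given $U=(U_1,\ldots,U_m)$, the columns of $N$ are independent. Let $\E_V$ denote expectation given $U$. Applying F1 conditionally on $U$ gives
$$\E\|N\|_{\cut}\le\E\Psi+2\sum_i\E\Big|\sum_j\varepsilon_jN_{ij}\Big|,\qquad\text{where}\quad\Psi=\max_u\sum_j\E_V\Big|\sum_iu_iN_{ij}\Big| .$$

\noindent{\bf Step 3.} For a tuple $g=(g_1,\ldots,g_m)$ of functions with values in $[-1,1]$, let $W_{g,i}=\sum_j\E_V[N_{ij}g_j(V_j)]$. This is a function of $U_i$ alone. By duality, for every sign vector $u$,
\begin{align}\label{eq:duality}
\sup_g\sum_iu_iW_{g,i}=\sum_j\E_V\Big|\sum_iu_iN_{ij}\Big| .
\end{align}
The spaces are standard Borel, so the supremum can be restricted to a fixed countable family. Maximizing over $u$ gives $\Psi=\sup_g\sum_i|W_{g,i}|$. Taking $f=\mathrm{sign}(W_{g,i})$ in \eqref{eq:conditions} gives $\E|W_{g,i}|\le m\Lambda$. A second application of F1, together with \eqref{eq:duality} for $u=\varepsilon$, yields
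$$\E\Psi\le m^2\Lambda+2\sum_j\E\Big|\sum_i\varepsilon_iN_{ij}\Big| .$$
By Step 2 and \eqref{eq:rademacher}, $\E\|N\|_{\cut}\le m^2\Lambda+4m^{1+1/\gamma}F=m^2\omega$.
\end{proof}

The norm in Lemma~\ref{lem:cut} need not concentrate. However, the number of deletions needed to make it small does.

\begin{proposition}\label{prop:submatrix}
Under \eqref{eq:conditions}, with probability at least $1-e^{-\ell}$, one can delete at most $3k$ rows and columns in total from $N$ so that the remaining matrix has operator norm at most $2am\omega$.
\end{proposition}

\begin{proof}
{\bf Step 1.} Let $D$ be the smallest total number of rows and columns whose deletion leaves a matrix with $\|\cdot\|_{\cut}\le2m^2\omega$. An empty matrix has norm zero. Changing one of the $2m$ variables affects only one row or one column, which can be deleted at a cost of one. So F2 applies to $D$.

By Lemma~\ref{lem:cut} and Markov's inequality, $\p(D=0)\ge1/2$. The lower tail in F2 gives $1/2\le e^{-(\E D)^2/m}$, so $\E D\le\sqrt m$. Since $k=2\sqrt{m\ell}$, the upper tail gives
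$$\p(D\ge k)\le\p(D-\E D\ge\sqrt{m\ell})\le e^{-\ell}.$$

\noindent{\bf Step 2.} On the event $D<k$, factor the remaining matrix as $D_1RD_2$ by F3, so that $\|R\|_\op\le4m^2\omega$. Each of $D_1$ and $D_2$ has at most $k$ diagonal entries larger than $k^{-1/2}$. Delete the corresponding rows and columns. What is left has operator norm at most $4m^2\omega/k=2am\omega$.
\end{proof}

We apply this with $N=H^\circ-\theta\one\one^\top$, where $U_i$ and $V_j$ are the uncorrupted observations in $A_i$ and $B_j$. On the event of Proposition~\ref{prop:submatrix}, we also delete the corrupted rows and columns. Whatever the adversary does, Lemma~\ref{lem:filter} then applies with $\rho=2am\omega$, and gives
\begin{align}\label{eq:master}
|\hth-\theta|\le12a\omega\qquad\text{and}\qquad\hs/m\le16a\omega .
\end{align}
Since $e^{-\ell}\le\delta$, it remains to bound $\omega$. We shall use $1/b\le8m/n=8a^2\ell/n$.

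\subsection{General kernels}

\begin{proof}[Proof of Theorem~\ref{thm:kernel}]
Here
$$N_{ij}=\frac1b\sum_{s\in A_i}h_1(Z_s)+\frac1b\sum_{t\in B_j}h_1(Z_t)+\frac1{b^2}\sum_{s\in A_i}\sum_{t\in B_j}h_2(Z_s,Z_t).$$

\noindent{\bf Step 1.} For independent centered variables $W_s$, symmetrization and the argument of \eqref{eq:rademacher} give
$$\E\Big|\sum_sW_s\Big|^\gamma\le2^\gamma\sum_s\E|W_s|^\gamma .$$
So each of the first two terms of $N_{ij}$ has $L^\gamma$ norm at most $2b^{-\nu}\|h_1\|_\gamma$. The kernel $h_2$ is centered in each argument. We can therefore apply the inequality to the third term twice, first in $s$ given $V_j$ and then in $t$ given $Z_s$. This shows that we may take
$$F=4b^{-\nu}\|h_1\|_\gamma+4b^{-2\nu}\|h_2\|_\gamma .$$

\noindent{\bf Step 2.} Let $|f|,|g|\le1$. Put $f_s(Z_s)=\E[f(U_i)\mid Z_s]-\E f(U_i)$ for $s\in A_i$, and define $g_t$ for $t\in B_j$ in the same way. The variables $f_s(Z_s)$ are the projections of $f(U_i)$ on mutually orthogonal subspaces of $L^2$, so $\sum_s\|f_s\|_2^2\le1$. Since $|f_s|\le2$ and $\gamma'\ge2$, it follows that $\sum_s\|f_s\|_{\gamma'}^{\gamma'}\le2^{\gamma'-2}$. H\"older's inequality gives $\sum_s\|f_s\|_{\gamma'}\le2b^{1/\gamma}$, and the same bound holds for $g$.

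By independence and the centering of $h_2$,
$$\E[h_2(Z_s,Z_t)f(U_i)g(V_j)]=\E[h_2(Z_s,Z_t)f_s(Z_s)g_t(Z_t)]\le\|h_2\|_{\op,\gamma}\|f_s\|_{\gamma'}\|g_t\|_{\gamma'} .$$
Sum this over $s$ and $t$, and bound the two linear terms by their $L^\gamma$ norms. We may thus take
$$\Lambda=4b^{-\nu}\|h_1\|_\gamma+4b^{-2\nu}\|h_2\|_{\op,\gamma} .$$

\noindent{\bf Step 3.} By \eqref{eq:omega},
$$\omega\le20\,b^{-\nu}\|h_1\|_\gamma+16\,(mb^2)^{-\nu}\|h_2\|_\gamma+4\,b^{-2\nu}\|h_2\|_{\op,\gamma}.$$
We have $1/b\le C\ell/n$ and $1/(mb^2)\le C\ell/n^2$, so the theorem follows from \eqref{eq:master}.
\end{proof}

\subsection{Means under \texorpdfstring{$\beta$}{beta}-mixing}

\begin{proof}[Proof of Theorem~\ref{thm:mean}]
{\bf Step 1.} Suppose first that the retained blocks are independent. Let $\zeta_i$ and $\zeta_j'$ be the centered means of the uncorrupted blocks. Their covariances are at most $\Sigma_b=\Sigma/b$, and
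$$N_{ij}=\langle\mu,\zeta_i\rangle+\langle\mu,\zeta_j'\rangle+\langle\zeta_i,\zeta_j'\rangle .$$
We have $\E\langle\zeta_i,\zeta_j'\rangle^2=\tr\{\Cov(\zeta_i)\Cov(\zeta_j')\}\le\|\Sigma_b\|_\F^2$. For $|f|\le1$, the Cauchy--Schwarz inequality gives $\|\E[\zeta_if(U_i)]\|\le\|\Sigma_b\|_\op^{1/2}$. Hence \eqref{eq:conditions} holds with $\gamma=2$ and
$$F=2(\mu^\top\Sigma_b\mu)^{1/2}+\|\Sigma_b\|_\F,\qquad\Lambda=2(\mu^\top\Sigma_b\mu)^{1/2}+\|\Sigma_b\|_\op .$$
Consequently,
\begin{align}\label{eq:omega mean}
\omega\le10(\mu^\top\Sigma_b\mu)^{1/2}+\|\Sigma_b\|_\op+4\|\Sigma_b\|_\F/\sqrt m\le Cr,
\end{align}
and \eqref{eq:master} gives the claim with probability at least $1-\delta$.

\medskip
\noindent{\bf Step 2.} In general, consecutive retained blocks are separated by $b$ observations. As in \citet{Yu}, apply Assumption~\ref{ass:mean}c at each of the $2m-1$ gaps in turn. This shows that the joint law of the blocks is within total variation distance $2m\beta(b)$ of the product of their laws. The event in Proposition~\ref{prop:submatrix} depends only on these blocks, so its probability decreases by at most this amount.
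\end{proof}

\section{Lower bounds for the detection boundary}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Work in an eigenbasis of $\Sigma$, with eigenvalues $\lambda_1\ge\cdots\ge\lambda_p$. Suppose that a test has both error probabilities at most $\delta$.

\medskip
\noindent{\bf Step 1.} For every $x>0$ there are weights $w_j\ge0$, with $w_j=0$ when $\lambda_j=0$, such that
\begin{align}\label{eq:weights}
\sum_j\min(w_j,w_j^2/2)\le x/2,\qquad\sum_j\lambda_jw_j=S(x):=\max\big(\|\Sigma\|_\F\sqrt x,\ \|\Sigma\|_\op x/2\big).
\end{align}
Indeed, take either $w_j=\sqrt x\lambda_j/\|\Sigma\|_\F$ for all $j$, or $w_1=x/2$ and the other weights zero. Since $\log(1/\delta)>1$, we have $\max\{\log(1/\delta),q/2\}\ge\ell/8$. Also $S(\ell/8)/n\ge r_0/32$. It therefore suffices to construct undetectable alternatives with $\|\mu\|^2=S(x)/n$, once for $x=\log(1/\delta)$ and once for $x=q/2$ with $q\ge1$.

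\medskip
\noindent{\bf Step 2.} Let $x=\log(1/\delta)$. We use the classical mixture over signs, as in \citet{Baraud}, and no corruption. Let $P_0$ be the law of $n$ observations from $N(0,\Sigma)$. Let $P_1$ be the law of $n$ observations from $N(\mu,\Sigma)$, averaged over $\mu_j=\varepsilon_j\sqrt{\lambda_jw_j/n}$. Then $\|\mu\|^2=S(x)/n$. Since $\log\cosh w\le\min(w,w^2/2)$,
$$\E_0\Big(\frac{dP_1}{dP_0}\Big)^2=\prod_j\cosh(w_j)\le e^{x/2}=\delta^{-1/2}.$$
The Cauchy--Schwarz inequality, applied to the rejection probability, gives $(1-\delta)^2\le\delta\cdot\delta^{-1/2}$. This is false for $\delta\le1/4$.

\medskip
\noindent{\bf Step 3.} Let $x=q/2$ with $q\ge1$. Then $w_j\le q\le n$, so $\pi_j=w_j/n$ is a probability. Let $O_{tj}$ be independent Bernoulli$(\pi_j)$ variables. Coordinates with $\pi_j=0$ are set to zero. The others are defined by
$$Z_{tj}=\varepsilon_{tj}O_{tj}\sqrt{\lambda_j/\pi_j}\quad\text{under the null},\qquad Z_{tj}=\varepsilon_jO_{tj}\sqrt{\lambda_j/\pi_j}\quad\text{under the alternative}.$$
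Under the null, every entry has its own independent sign, and the distribution is symmetric. Under the alternative, the signs $\varepsilon_j$ are parameters. In both cases the observations are i.i.d.\ with covariance at most $\Sigma$. Every alternative has $\|\mu\|^2=\sum_j\lambda_j\pi_j=S(x)/n$.

Draw the parameters $\varepsilon_j$ uniformly. In each coordinate, keep the first nonzero entry and redraw the signs of all later nonzero entries independently. The resulting sample has exactly the null law. With $n_j=\sum_tO_{tj}$, this operation changes at most $\sum_j(n_j-1)_+$ observations. By \eqref{eq:weights},
$$\E\sum_j(n_j-1)_+\le\sum_j\min\Big\{\E n_j,\ \E\binom{n_j}{2}\Big\}\le\sum_j\min(w_j,w_j^2/2)\le q/4 .$$
The adversary performs the operation whenever it stays within the budget $q$, which happens with probability at least $3/4$. The corrupted mixture is then within total variation distance $1/4$ of the null. The two error probabilities thus sum to at least $3/4>2\delta$, a contradiction.
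\end{proof}

\section{Proofs in Section~\ref{sec:adaptive}}

\subsection*{Calibration by random multipliers}

Call an $m\times m$ array $G$ \emph{flat} if there are $t>0$ and sets $I,J$, omitting at most $49k$ indices in total, such that $\|G_{IJ}-t\one\one^\top\|_\op\le tm/4$.

\begin{lemma}\label{lem:flat}
For every fixed array $G$, the probability that $\diag(\xi)G$ is flat is at most $e^{-m/18}\le\delta$.
\end{lemma}

\begin{proof}
Suppose that two sign vectors $\xi$ and $\xi'$ both give flat arrays, with constants $t$ and $t'$. Let $I$ and $J$ be the intersections of their row sets and of their column sets. These omit at most $98k$ indices, so $|J|\ge m/2$. Multiplying rows by signs preserves the operator norm, so $\|G_{IJ}-t\xi_I\one^\top\|_\op\le tm/4$, and likewise for $\xi'$. By the triangle inequality,
$$\|t\xi_I-t'\xi_I'\|\sqrt{|J|}\le(t+t')m/4 .$$
Where $\xi_i\ne\xi_i'$, the entry $t\xi_i-t'\xi_i'$ has absolute value $t+t'$. Hence $I$ contains at most $m/8$ such indices, and $\xi$ and $\xi'$ differ in at most $m/8+98k\le m/3$ places.

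All sign vectors that give a flat array therefore lie in one Hamming ball of radius $m/3$. By Hoeffding's inequality, this ball has probability at most $e^{-m/18}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sign}]
{\bf Step 1.} If $\T(G)>4$, then the output for $G$ satisfies $\hth>0$ and $\hs<\hth m/4$. The algorithm removes at most $48k$ indices, so $G$ is flat. Lemma~\ref{lem:flat} now gives $c_\delta\le4$. If $\T(H)>4$, then $H^\circ$ is also flat, as we see by deleting the corrupted rows and columns as well.

\medskip
\noindent{\bf Step 2.} Under the hypothesis of part a, $\diag(\xi)H^\circ$ has the same law as $H^\circ$. Conditioning on $H^\circ$ and using Lemma~\ref{lem:flat},
$$\p\{\T(H)>4\}\le\p\{H^\circ\text{ is flat}\}=\p\{\diag(\xi)H^\circ\text{ is flat}\}\le\delta .$$
If $q=0$, then $H=H^\circ$. The quantile $c_\delta$ is unchanged when the rows of $H$ are multiplied by signs. Hence $\p\{\T(H)>c_\delta\}=\p\{\T(\diag(\xi)H)>c_\delta\}\le\delta$.

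\medskip
\noindent{\bf Step 3.} For part b, Theorem~\ref{thm:mean} gives a constant $C_1$ such that, with probability at least $1-\delta$,
$$\hth-4\hs/m\ge\|\mu\|^2-C_1\big(\|\mu\|\sqrt{r_0}+r_0\big).$$
The right side is positive when $\|\mu\|^2>Cr_0$ and $C$ is large enough.
\end{proof}

\subsection*{Estimating the noise level}

\begin{proof}[Proof of Theorem~\ref{thm:ci}]
We show that, for $a$ large enough in terms of $\kappa$,
\begin{align}\label{eq:target}
\omega\le C_2\kappa\,\hs/m\quad\text{with probability at least }1-\delta,
\end{align}
where $C_2$ is an absolute constant. The theorem then follows from \eqref{eq:master} and \eqref{eq:omega mean}, with $K=12aC_2\kappa$. In this proof, $Y_i$ and $Y_j'$ are the uncorrupted block means, which have covariance $\Sigma_b=\Sigma/b$.

\medskip
\noindent{\bf Step 1.} The kurtosis of a sum of independent centered variables is a convex combination of their kurtoses and $3$. So the bound in Assumption~\ref{ass:kurtosis} also holds for centered block means and for differences of two block means. By $(x+y)^4\le8(x^4+y^4)$, every $W=\langle v,Y_i\rangle$ satisfies $\E W^4\le8\kappa(\E W^2)^2$.

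Put $R_i=\Sigma_b^{1/2}Y_i$. Expanding in an orthonormal basis and using the Cauchy--Schwarz inequality gives the same bound for $W=\|R_i\|$. For all these variables, including linear functionals of the differences, the Paley--Zygmund inequality gives
\begin{align}\label{eq:pz}
\p(W^2\ge\E W^2/2)\ge\pi_0:=1/(32\kappa).
\end{align}
Call a subset of $\{1,\ldots,m\}$ \emph{large} if it omits at most $49k=98m/a$ indices. There are at most $(ea/98)^{98m/a}$ large sets. We choose $a$, depending only on $\kappa$, so that
$$49k\le\pi_0m/8,\qquad(ea/98)^{98m/a}\le e^{\pi_0m/32},\qquad3e^{-\pi_0m/32}\le e^{-\ell}.$$

\noindent{\bf Step 2.} Let
$$\Gamma=\E R_iR_i^\top=\Sigma_b^2+\Sigma_b^{1/2}\mu\mu^\top\Sigma_b^{1/2},$$
and let $v_0$ be a leading unit eigenvector of $\Gamma$. By \eqref{eq:pz} and Chernoff's bound, the following holds except with probability $2e^{-\pi_0m/8}$. At least $\pi_0m/2$ indices satisfy $\langle v_0,R_i\rangle^2\ge\|\Gamma\|_\op/2$, and at least $\pi_0m/2$ indices satisfy $\|R_i\|^2\ge\tr(\Gamma)/2$.

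Every large set $I$ then contains at least $\pi_0m/4$ indices of each kind. Hence there is a unit vector $u^I$, supported on $I$ and determined by $Y_1,\ldots,Y_m$, such that
\begin{align}\label{eq:rows}
\Big\|\sum_iu_i^IR_i\Big\|^2\ge Q:=\max\big\{\pi_0m\|\Gamma\|_\op/8,\ \tr(\Gamma)/2\big\}.
\end{align}
To obtain the first term, take $u_i^I$ proportional to $\mathrm{sign}\langle v_0,R_i\rangle$ on the indices of the first kind. To obtain the second, put all the weight on one index of the second kind.

\medskip
\noindent{\bf Step 3.} Condition on $Y_1,\ldots,Y_m$ satisfying the event of Step 2. For a fixed large set $I$, the variables
$$W_{I,j}=\Big\langle\sum_iu_i^IY_i,\ Y'_{2j-1}-Y'_{2j}\Big\rangle,\qquad j=1,\ldots,m/2,$$
are independent. By \eqref{eq:rows}, each has second moment at least $2Q$. By \eqref{eq:pz} and Chernoff's bound, at least $\pi_0m/4$ of them satisfy $W_{I,j}^2\ge Q$, except with probability $e^{-\pi_0m/16}$. Take a union bound over all large $I$. The events of Steps 2 and 3 then hold together with probability at least $1-3e^{-\pi_0m/32}\ge1-\delta$.

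\medskip
\noindent{\bf Step 4.} Let $I$ and $J$ be the uncorrupted rows and columns present in the iteration selected by the algorithm. Both sets are large. So at least $\pi_0m/8$ of the pairs $\{2j-1,2j\}$ with $W_{I,j}^2\ge Q$ lie in $J$.

Consider the vector $z=(H_{IJ}-\hth\one\one^\top)^\top u^I$. For each such pair, the terms involving $\hth$ cancel in $z_{2j-1}-z_{2j}=W_{I,j}$. Thus $z_{2j-1}^2+z_{2j}^2\ge Q/2$, and
$$\hs^{\,2}\ge\|z\|^2\ge\pi_0mQ/16 .$$
Finally, $\|\Gamma\|_\op\ge\max(\|\Sigma_b\|_\op^2,\mu^\top\Sigma_b\mu)$ and $\tr(\Gamma)\ge\|\Sigma_b\|_\F^2$. The first inequality in \eqref{eq:omega mean} therefore gives
$$\omega\le11\|\Gamma\|_\op^{1/2}+4\sqrt{\tr(\Gamma)/m}\le15\sqrt{\frac{8Q}{\pi_0m}}\le\frac{15\sqrt{128}}{\pi_0}\cdot\frac{\hs}{m}.$$
This proves \eqref{eq:target}.
\end{proof}

\section{Proofs in Section~\ref{sec:cp}}

\begin{proof}[Proof of Theorem~\ref{thm:cp}]
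Under $H_0$, the vectors $Z_t$, $t\le n/2$, are independent and symmetric. By Theorem~\ref{thm:sign}a, the rejection probability is at most $\sum_j\delta/(2j^2)\le\delta$.

Under $H_a$, choose $j$ with $2^j\le\Delta<2^{j+1}$. Then $Z_1,\ldots,Z_{2^j}$ are i.i.d.\ with mean $\mu_1-\mu_n$ and covariance $2\Sigma$. The value of $\ell$ at this scale satisfies
$$\ell_j=\lceil\log(1/\delta_j)\rceil\le\log(1/\delta)+2\log j+2\le CL .$$
The first of these inequalities shows that $2^j\ge4a^2\ell_j$ once $\Delta\ge C\log(1/\delta)$, so this scale is not skipped. Since $2^j>\Delta/2$, the assumed lower bound on $\Delta\|\mu_1-\mu_n\|^2$ implies the condition of Theorem~\ref{thm:sign}b for a sample of size $2^j$. The $j$th statistic therefore exceeds $4$ with probability at least $1-\delta_j\ge1-\delta$.
\end{proof}

\end{document}
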